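\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\II}{\mathcal I}

\begin{document}
\title{Mollifying Riemann's auxiliary function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siegel proved in 1932 that the auxiliary function $\RR(s)$ of the Riemann--Siegel formula has $\gg T$ zeros to the left of the critical line up to height $T$. We raise this bound to $T\log T/\sqrt{\log\log T}$, which is within a factor $O(\sqrt{\log\log T})$ of the total number of zeros. The result is unconditional, holds in intervals of length $T^{1/2+\varepsilon}$, and has an analogue for the partial sums of $\zeta(s)$. We mollify $\RR(s)$ only on a thin set of heights, where the partial Euler products of $\zeta(s)$ satisfy a ballot condition, and we count zeros with an inequality that allows all other heights to be discarded.
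\end{abstract}

\maketitle

\section{Introduction}

Among the formulas that Siegel \cite{Sie32} recovered from Riemann's papers is the identity
\[
Z(t)=2\re\big(e^{i\vartheta(t)}\RR(\tfrac12+it)\big),\qquad
\RR(s):=\int_{0\swarrow1}\frac{z^{-s}e^{\pi iz^2}}{e^{\pi iz}-e^{-\pi iz}}\,dz .
\]
Here $s=\sigma+it$, $Z(t)=e^{i\vartheta(t)}\zeta(\frac12+it)$ is Hardy's function, and the path is a line of slope $1$, directed downwards, that crosses the interval $(0,1)$. The entire function $\RR(s)$ is called \emph{Riemann's auxiliary function}. Siegel showed that its zeros in the half-plane $\sigma<1/2$ force zeros of $\zeta(s)$ onto the critical line. He found $\gg T$ such zeros up to height $T$, out of a total of order $T\log T$.

For $\zeta(s)$ the missing logarithm was supplied by Selberg \cite{Sel42}, who used a mollifier. For $\RR(s)$ the order of Siegel's bound has, to our knowledge, never been improved. Levinson, whose own method is related to Siegel's, regarded this function as ``not amenable to improvement with a mollifier'' \cite[p.~384]{Lev74}.

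We show here that $\RR(s)$ can be mollified, and that the logarithm can be recovered up to a factor $\sqrt{\log\log T}$.

\subsection{Siegel's method}
We write $\rho=\beta+i\gamma$ for zeros and count them with multiplicity. The number of zeros of $\RR(s)$ with $0<\gamma\le T$ is
\begin{equation}\label{total}
\frac{T}{4\pi}\log\frac{T}{2\pi}-\frac{T}{4\pi}+O(\sqrt T).
\end{equation}
The main terms are due to Siegel, and Arias de Reyna \cite{Ari24b} has a sharper form of the remainder. Let $N^-(T)$ count those with $\beta<1/2$. By the argument principle, $\zeta(s)$ has at least $2N^-(T)-o(T)$ zeros on the critical line up to height $T$. This was Siegel's approach to Riemann's assertion that almost all zeros of $\zeta(s)$ lie on that line.

Siegel estimated $N^-(T)$ by Littlewood's lemma and the mean square of $\RR(s)$ on a fixed vertical line. The strongest version of his bound that we know is due to Arias de Reyna \cite{Ari24a}: for large $T$,
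\[
\#\{\rho:\ \beta\le\tfrac12,\ 0<\gamma\le T\}\ \ge\ \frac{35T}{396\pi}+\frac5{11}\sum_{\beta>1/2,\ 0<\gamma\le T}(\beta-\tfrac12).
\]
The mean square on the critical line shows that the last sum is $O(T\log\log T)$, so this inequality cannot yield any power of $\log T$. Yet in computations roughly two thirds of the zeros lie to the left of the line \cite{Ari24a}.

The difficulty is that $\RR(s)$ is essentially the sum of $n^{-s}$ over $n\le\sqrt{t/2\pi}$, with a \emph{sharp} cutoff. The terms near the cutoff do not inherit the full Euler product of $\zeta(s)$, and the usual mollifiers make them larger in mean square. Conrey, Farmer, Kwan, Lin and Turnage-Butterbaugh \cite{CFKLT} mollify smooth approximations to $\RR(s)$ in Levinson's method. The proportion of zeros they obtain tends to $0$ as the cutoff becomes sharp. We use their observation that an arbitrarily short mollifier suffices if one moves off the critical line by about the reciprocal of the logarithm of its length.

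\subsection{Results}
We prove that
\begin{equation}\label{headline}
N^-(T)\gg\frac{T\log T}{\sqrt{\log\log T}};
\end{equation}
see \textbf{Theorem \ref{main}} for the statement in short intervals. Thus the zeros of $\RR(s)$ account for Selberg's theorem up to a factor $\sqrt{\log\log T}$. This gives nothing new about $\zeta(s)$, more than two thirds of whose zeros are now known to be on the line \cite{AF26}. We expect \eqref{headline} to be the true order of $N^-(T)$, but we do not prove a matching upper bound.

The proof has three parts. First, we bound the number of zeros below by the integral of a \emph{non-negative} function, which compares $\RR(s)$ at two points reflected in the critical line. We may therefore restrict to any set of heights we like. Second, we construct a weight that selects heights at which the partial Euler products behave well, and at these heights a mollifier works. The selection costs the factor $\sqrt{\log\log T}$. Third, a further weight makes the mollified mean square on the left as small as we please, so that no numerical computation is needed.

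\subsection{Connections to partial sums and multiplicative chaos}
The same argument applies to $\zeta_X(s):=\sum_{n\le X}n^{-s}$. Gonek and Ledoan \cite{GL10} proved density estimates for its zeros to the right of the critical line. Dubon \cite{Dub26} showed that the real parts of the zeros concentrate at $1/2$ when first the height and then $X$ tend to infinity. Our result concerns the zeros strictly to the left.

\begin{proposition}\label{partial}
Let $0<\varepsilon\le1/2$ and let $X\ge X_0(\varepsilon)$ be an integer. If $T\ge2$ and $H\ge X^{1+\varepsilon}$, then $\zeta_X(s)$ has
\[
\gg\ \frac{\varepsilon H\log X}{\sqrt{\log\log X}}
\]
zeros with $\beta<1/2$ and $T<\gamma\le T+H$.
\end{proposition}

The square root of $\log\log$ comes from the ballot problem, as in Harper's work on random multiplicative functions and critical multiplicative chaos \cite{Har20}. The use of a barrier to control mean squares of Euler products is taken from that work. Barrier events were encoded by short Dirichlet polynomials by Arguin, Bourgade and Radziwi\l\l\ \cite{ABR20} and by Harper \cite{Har23}. Our mollifier is a product of truncated exponentials, as in Radziwi\l\l\ and Soundararajan \cite{RS15}.

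\section{Preliminary work}

\subsection{Set up}\label{setup}
Implied constants are absolute unless otherwise indicated. The precise form of \eqref{headline} is the following.

\begin{theorem}\label{main}
Let $0<\varepsilon\le1/2$, $T\ge T_0(\varepsilon)$ and $T^{1/2+\varepsilon}\le H\le T$. Then
\[
N^-(T+H)-N^-(T)\gg\frac{\varepsilon H\log T}{\sqrt{\log\log T}}.
\]
\end{theorem}

We prove Theorem \ref{main} and Proposition \ref{partial} together. For the theorem, put $F=\RR$, $X=\sqrt{T/2\pi}$ and $x(t)=\sqrt{t/2\pi}$. For the proposition, put $F=\zeta_X$ and $x(t)=X$. In both cases $X$ is large in terms of $\varepsilon$, we have $H\ge X^{1+\varepsilon}$, and $X\le x(t)\le2X$ on $[T,T+H]$. We need three facts about $F$. In the first two, $t$ is within a bounded distance of $[T,T+H]$.

\begin{enumerate}
\item[(F1)] $F(s)=\sum_{n\le x(t)}n^{-s}+O(X^{-\sigma})$, uniformly for $\sigma$ in any fixed bounded interval.
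\item[(F2)] $|F(s)-1|\le3/4$ for $\sigma\ge2$.
\item[(F3)] For $T\le t\le T+H$, the number of zeros with $T<\gamma\le t$ is $\frac1{2\pi}\int_T^t\log x(r)\,dr+O(X)$.
\end{enumerate}

For $\RR$, (F1) is the Riemann--Siegel approximation \cite{Sie32,Ari11}, (F2) is recorded in \cite[\S3]{Ari24b}, and (F3) follows from \eqref{total}. For $\zeta_X$, the first two are immediate and (F3) is \cite[Theorem 2]{GL10}.

Let $N$ be the number of zeros of $F$ with $\beta<1/2$ and $T<\gamma\le T+H$. Put $I=[T+H/4,\,T+3H/4]$, and write $\langle\cdot\rangle$ for the mean value over $t\in I$. For a parameter $0<\delta\le1/8$, set
\[
\sigma_0:=\tfrac12+\delta,\qquad F_+(t):=F(\tfrac12+\delta+it),\qquad F_-(t):=X^{-\delta}F(\tfrac12-\delta+it).
\]
We will use the bound
\begin{equation}\label{off}
\sum_{\substack{m,n\le2X\\ hm\ne ln}}\frac1{\sqrt{mn}\,|\log(hm/ln)|}\ll\sqrt{hl}\,X\log X\qquad(h,l\in\mathbb N).
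\end{equation}
It follows from $|\log(a/b)|^{-1}\ll1+\sqrt{ab}/|a-b|$, since for fixed $m$ the integers $hm-ln$ are distinct.

\subsection{Simplification}
Our first lemma reduces the problem to finding heights at which $|F_+|$ is appreciably larger than $|F_-|$.

\begin{lemma}\label{detect}
We have
\[
N\ge\frac1{4\pi\delta}\int_I\log^+\Big|\frac{F_+(t)}{F_-(t)}\Big|\,dt-O(H).
\]
\end{lemma}

\begin{proof}
By (F1), $F\ll X^{O(1)}$ in discs of bounded radius about $2+it$. With (F2), the usual local factorization \cite[\S3.9]{Tit86} expresses $\log|F(s)|$ in such a disc as $O(\log X)$ plus a sum of $O(\log X)$ terms $\log|s-\rho|$. Hence, for $-1\le\sigma\le3$, the function $t\mapsto\log|F(\sigma+it)|$ depends continuously on $\sigma$ in $L^1[T,T+H]$, and
\begin{equation}\label{L1}
\int_T^{T+H}\big|\log|F(\sigma+it)|\big|\,dt\ll H\log X.
\end{equation}
Choose a smooth function $0\le\varphi\le1$, supported in $(T,T+H)$ and equal to $1$ on $I$, with $\varphi'\ll H^{-1}$ and $\varphi''\ll H^{-2}$.

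On the rectangle $0\le a\le3/2$, $T\le t\le T+H$, define
\[
u(a,t):=\log|F(\tfrac12+a+it)|-\log|F(\tfrac12-a+it)|+g(a,t),\qquad
g(a,t):=\int_0^a\log|x(t+i\xi)|\,d\xi .
\]
The function $g$ is harmonic, being the imaginary part of a primitive of $\log x$ at $t+ia$. It satisfies $0\le g(a,t)-a\log x(t)\ll1$. Put $U(a):=\int\varphi(t)u^+(a,t)\,dt$, where $u^+=\max(u,0)$. Then $U$ is continuous, $U(0)=0$, and $U(\delta)$ is at least the integral in the lemma.

Let $q(a,t):=\sum\log|\frac12-a+it-\rho|$, summed over the zeros counted by $N$. Both $q$ and $u+q$ are subharmonic inside the rectangle, and hence so is their maximum $u^++q$. Thus the Laplacian of $u^+$ is at least that of $-q$. Integrate this inequality against $\varphi(t)$. By \eqref{L1} the term containing $\varphi''$ is $O(1)$, so for some constant $C>0$ the function
\[
U(a)+2\pi\sum_{\beta<1/2}\varphi(\gamma)\big(a-\tfrac12+\beta\big)^++Ca^2
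\]
is convex on $[0,3/2]$. It vanishes at $0$. Comparing its values at $\delta$ and $3/2$ gives
\begin{equation}\label{convex}
U(\delta)/\delta\le\tfrac23U(\tfrac32)+2\pi N+O(1).
\end{equation}

It remains to bound $U(3/2)$. Let $J(\sigma):=\int\varphi(t)\log|F(\sigma+it)|\,dt$. In the same way, $J''$ is a sum of point masses $2\pi\varphi(\gamma)$ at the points $\beta$, plus a bounded function. By (F2), there are no zeros with $\beta\ge2$, and $J\ll H$ on $[2,3]$. Integrating twice and using (F3), we obtain
\[
J(-1)=2\pi\sum_{\beta>-1}\varphi(\gamma)(\beta+1)+O(H)
\ \ge\ 3\pi\sum_{\beta\ge1/2}\varphi(\gamma)-O(H)
\ \ge\ \frac32\int\varphi\log x\,dt-3\pi N-O(H).
\]
Therefore $\int\varphi(t)u(\frac32,t)\,dt\le3\pi N+O(H)$. The negative part of $u(\frac32,t)$ is $\ll1+X^{-3}|F(-1+it)|^2$. On expanding the square and using (F1) and \eqref{off}, we see that its integral is $\ll H+X\log X\ll H$. So $U(3/2)\le3\pi N+O(H)$, and \eqref{convex} gives the lemma.
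\end{proof}

\subsection{Weighted mean values}
Let $f$ denote a completely multiplicative function with $|f(p)|=1$ for all primes $p$. By a \emph{polynomial} we mean a finite sum
\[
W(f)=\sum_{(h,l)=1}c(h,l)f(h)\overline{f(l)},\qquad\text{with norm}\qquad\|W\|:=\sum_{(h,l)=1}|c(h,l)|\,hl .
\]
This norm is submultiplicative. Inside $\langle\cdot\rangle$ we always take $f(n)=n^{-it}$.

Let $\E$ denote expectation when the $f(p)$ are independent and uniform on the unit circle. For $\re s>0$, let $\E_s$ denote expectation when they are independent with the Poisson densities $(1-p^{-2\re s})|1-f(p)p^{-s}|^{-2}$. Then
\[
\E_sf(h)\overline{f(l)}=h^{-\bar s}l^{-s}\qquad\text{for }(h,l)=1.
\]
We regard $\E$ as the case $s=+\infty$, and include it in statements made for $\re s\ge1/2$. Put
\[
\ZZ:=\sum_{n\ge1}\frac{f(n)}{n^{\sigma_0}},\qquad
\II(W):=\frac1{2\pi}\int_{-\infty}^\infty\frac{\E_{1/2+iv}W}{\delta^2+v^2}\,dv
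=\sum_{(h,l)=1}c(h,l)\,\frac{e^{-\delta|\log(h/l)|}}{2\delta\sqrt{hl}} .
\]
The series $\ZZ$ converges in $L^2(\E)$. In $\E(W\ZZ)$ it may be replaced by its Euler product over any finite set of primes containing those on which $W$ depends.

\begin{lemma}\label{means}
Let $W$ be a polynomial and put $\Delta=\|W\|X^{-\varepsilon/2}$. Then
\[
\langle W\rangle=\E W+O(\Delta),\qquad\langle WF_+\rangle=\E(W\ZZ)+O(\Delta).
\]
If $W(f)\ge0$ for all $f$, then
\[
\langle W|F_+|^2\rangle\ll\delta^{-1}\E_{\sigma_0}W+\II(W)+\Delta,\qquad
\langle W|F_-|^2\rangle\ll\II(W)+\Delta .
\]
\end{lemma}

\begin{proof}
By (F1), $F_\pm$ differ by $O(X^{-1/2})$ from the sums
\[
S_+=\sum_{n\le x}f(n)n^{-1/2-\delta},\qquad S_-=X^{-\delta}\sum_{n\le x}f(n)n^{-1/2+\delta},\qquad x=x(t).
\]
It suffices to treat these sums, whose coefficients are $O(n^{-1/2})$. Expand and integrate term by term. Each term is present on a subinterval of $I$, so by \eqref{off} the off-diagonal terms contribute $O(\|W\|X\log X/H)=O(\Delta)$. The diagonal terms give the mean over $t$ of the corresponding expectation under $\E$. The first two assertions follow, since $\E(WS_+)=\E(W\ZZ)+O(\|W\|/X)$.

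In the mean squares, the solutions of $hm=ln$ are $m=lr$, $n=hr$. For all $R>0$,
\[
\sum_{r\le R}r^{-1+2\delta}=\frac{R^{2\delta}}{2\delta}+\zeta(1-2\delta)+O(R^{-1+2\delta}),\qquad
\sum_{r>R}r^{-1-2\delta}=\frac{R^{-2\delta}}{2\delta}+O(R^{-1-2\delta}).
\]
Taking $R=x/\max(h,l)$ in the first formula and $R=x/\min(h,l)$ in the second, we find
\begin{align*}
\E(W|S_-|^2)&=(x/X)^{2\delta}\,\II(W)+X^{-2\delta}\zeta(1-2\delta)\,\E_{1/2-\delta}W+O(\|W\|/X),\\
\E(W|\ZZ-S_+|^2)&=x^{-2\delta}\,\II(W)+O(\|W\|/X).
\end{align*}
Since $\zeta(1-2\delta)<0$ and $W\ge0$, the first identity gives the bound for $F_-$. The second, together with $\E(W|\ZZ|^2)=\zeta(1+2\delta)\E_{\sigma_0}W$, gives the bound for $F_+$.
\end{proof}

\section{Construction of the weights}

The sharp cutoff is responsible for the slow decay of the kernel in $\II$. We now construct a weight $w$ that makes this integral bounded on the natural scale, and then a weight $\Phi$ that makes it small. The only large parameter in this section is $1/\delta$.

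\begin{proposition}\label{weight}
For all sufficiently small $\delta$ there are polynomials $w\ge0$ and $M$, involving only primes $p\le e^{1/\delta}$ and having norm at most $e^{O(1/\delta)}$, and a number $\mu\gg(\log(1/\delta))^{-1/2}$, such that
\begin{gather}
\E w\ll\mu,\qquad\E w^2\ll\mu,\qquad|\E(wM\ZZ)|\ge\mu/2,\label{w1}\\
\E_{\sigma_0}(w|M|^2)\ll\mu\delta,\label{w2}\\
\E_{1/2+iv}(w|M|^2)\ll\frac{\mu\,(\delta+|v|)}{\log^2(2+|v|/\delta)}\qquad(v\in\mathbb R).\label{w3}
\end{gather}
\end{proposition}

The proof occupies Sections \ref{blocks}--\ref{evaluate}.

\subsection{Blocks of primes}\label{blocks}
Put
\[
\lambda:=\log(1/\delta),\qquad K:=\lfloor\lambda-\lambda^{1/10}\rfloor,\qquad y_k:=\exp(e^{1-k}/\delta).
\]
For $1\le k\le K$ let $\PP_k$ be the set of primes in $(y_{k+1},y_k]$, and let $\PP_{K+1}$ be the set of primes up to $y_{K+1}$. For $k\le K+1$ and $\re s\ge1/2$ define
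\[
P_k:=\sum_{p\in\PP_k}\frac{f(p)}{p^{\sigma_0}},\qquad Y_k:=\re P_k,\qquad
V_k:=\sum_{p\in\PP_k}\frac1{p^{2\sigma_0}},\qquad d_k=d_k(s):=V_k-\E_sY_k .
\]
Since $\log y_{K+1}\ge\exp(\lambda^{1/10})$, the prime number theorem with its classical error term gives
\begin{equation}\label{pnt}
\sum_{p\in\PP_k}p^{-1-\alpha+iv}=\int_{e^{-k}/\delta}^{e^{1-k}/\delta}e^{-(\alpha-iv)r}\,\frac{dr}r+O(e^{-\lambda^3})
\end{equation}
for $k\le K$, $0\le\alpha\le1$ and $|v|\le e^{2\lambda^2}$. In particular, for $k\le K$ we have $V_k\asymp1$, $V_k=1+O(e^{-k})$ and $d_k\ll1$. By Mertens' theorem, $V_{K+1}$ and $d_{K+1}$ are $O(\lambda^{1/10})$, and
\begin{equation}\label{Vsum}
\exp(-V_1-\dots-V_{K+1})\asymp\delta .
\end{equation}
Hoeffding's inequality gives
\begin{equation}\label{moments}
(\E_s|P_k|^q)^{1/q}\ll\sqrt q\,k^{1/10}\qquad(q\ge1,\ k\le K+1).
\end{equation}

For complex $z\ll\sqrt p$, Taylor expansion shows that
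\[
\E_s\exp\big(zp^{-\sigma_0}\re f(p)\big)=1+z\re p^{-\sigma_0-s}+\tfrac14z^2p^{-2\sigma_0}+O\big((1+|z|)^3p^{-3/2}\big).
\]
Multiplying over the primes in a block, we obtain
\begin{align}
\E_se^{zY_k}&=\exp\big(z(V_k-d_k)+\tfrac14z^2V_k\big)\big(1+O(e^{-\lambda^3})\big)\qquad(k\le K,\ |z|\le2\lambda^3),\label{laplace}\\
\E_se^{-2Y_{K+1}}&\ll\exp(2d_{K+1}-V_{K+1}).\label{small}
\end{align}

For $k\le K$, let $G_k$ be the centered Gaussian density of variance $\omega_k:=V_k/2+k^{-2}$. Let
\[
\psi_k(y):=(k^2/2\pi)^{1/4}e^{-k^2y^2/4},
\]
so that $\psi_k^2$ is the centered Gaussian density of variance $k^{-2}$. Write $\psi_k^2$ as a Fourier integral, truncate it at frequency $\lambda^3$, and apply \eqref{laplace}. Uniformly for real $u$, this yields
\begin{equation}\label{gauss}
\begin{split}
\E\,\psi_k(Y_k-u)^2&=G_k(u)+O(e^{-\lambda^3}),\\
\E_s\big(\psi_k(Y_k-u)^2e^{-2Y_k}\big)&=e^{2d_k-V_k}G_k(u+d_k)+O(e^{-\lambda^3}).
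\end{split}
\end{equation}

\subsection{The barrier}
For a constant $B\ge2$, let $\UU$ be the set of $(u_1,\dots,u_K)\in\mathbb R^K$ such that
\begin{equation}\label{barrier}
|u_k|\le Bk^{1/10}\qquad\text{and}\qquad u_1+\dots+u_k\ge k^{1/8}-B\qquad(1\le k\le K).
\end{equation}
We define
\[
\mu:=\int_\UU\prod_{k\le K}G_k(u_k)\,du .
\]

\begin{lemma}\label{ballot}
If $B$ is a sufficiently large absolute constant, then $\mu\gg K^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\tau_k=\omega_1+\dots+\omega_k\asymp k$ and $\tau_0=0$. Then $\mu$ is the probability that the increments over $[\tau_{k-1},\tau_k]$ of a linear Brownian motion $b$, started at $1$, satisfy \eqref{barrier}. Let $R$ be the modulus of a three-dimensional Brownian motion started at a unit vector. It is classical that $R$ is the Doob transform of $b$ killed at $0$; see \cite{RY99}. That is, for any measurable set $\mathcal A$ of paths on $[0,\tau_K]$,
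\[
\mathbb P\big(b\in\mathcal A,\ b>0\text{ on }[0,\tau_K]\big)=\int_{\{R\in\mathcal A\}}R(\tau_K)^{-1}\,d\mathbb P .
\]
Let $\mathcal A$ consist of the paths whose increments satisfy \eqref{barrier} and whose final value is at most $B\sqrt K$.

For $R$, the first condition in \eqref{barrier} fails at $k$ with probability $\ll\exp(-cB^2k^{1/5})$, for some absolute $c>0$. The second can fail only if $k>(B-1)^8$ and $R(\tau_k)<k^{1/8}$, which has probability $\ll k^{3/8}\tau_k^{-3/2}\ll k^{-9/8}$. The condition on the final value fails with probability $\ll B^{-2}$. For large $B$ these probabilities sum to at most $1/2$. Hence $\mu\ge1/(2B\sqrt K)$.
\end{proof}

We fix such a value of $B$.

\subsection{Passing to polynomials}
Let $A$ be a large integer, to be fixed below. Put $D_k:=A^3k^5$ and $e_k(z):=\sum_{0\le r<D_k}z^r/r!$. Define
\begin{gather*}
M_k:=e_k(-P_k)\qquad(k\le K+1),\\
Q_{k,u}:=\Big(\frac{k^2}{2\pi}\Big)^{1/4}\int_{-Ak^2}^{Ak^2}e_k(i\xi Y_k)\,e^{-i\xi u}\,\frac{e^{-\xi^2/k^2}}{k\sqrt\pi}\,d\xi\qquad(k\le K).
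\end{gather*}
The polynomial $Q_{k,u}$ is real, by the symmetry $\xi\mapsto-\xi$. The weight and the mollifier are
\[
w:=\int_\UU\prod_{k\le K}Q_{k,u_k}^2\,du,\qquad M:=\prod_{k\le K+1}M_k .
\]
Since $\|P_k\|\le y_k^2$, both $\|Q_{k,u}\|$ and $\|M_k\|$ are at most $y_k^{3D_k}$. Thus $\|w\|$ and $\|M\|$ are at most $\prod_ky_k^{7D_k}=\exp(O(A^3/\delta))$.

If we replace $e_k$ by the exponential function and integrate over all real $\xi$, then $Q_{k,u}$ becomes $\psi_k(Y_k-u)$. The range $|\xi|>Ak^2$ contributes $O(\sqrt k\,e^{-A^2k^2})$. For $|\xi|\le Ak^2$, by \eqref{moments}, the tail of the series for $e^{i\xi Y_k}$ has norm in $L^4(\E_s)$ at most
\[
\sum_{r\ge D_k}\big(CAk^{21/10}/\sqrt r\big)^r\ll e^{-D_k},
\]
where $C$ is absolute and $A$ is large. The same bound holds for the tail of $e^{-P_k}$. Hence, in $L^4(\E_s)$,
\begin{equation}\label{approx}
Q_{k,u}-\psi_k(Y_k-u)=O(\sqrt k\,e^{-A^2k^2}),\qquad M_k-e^{-P_k}=O(e^{-D_k}).
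\end{equation}

Let $\ZZ_k:=\prod_{p\in\PP_k}(1-f(p)p^{-\sigma_0})^{-1}$. For $k\le K$, the difference $\log\ZZ_k-P_k$ is bounded and is $O(e^{-\lambda^3})$ in $L^2(\E)$. Also $\psi_k\ll\sqrt k$, and $e^{\pm P_k}$ is bounded in $L^4(\E_s)$ by \eqref{laplace}. Suppose that $\delta$ is small in terms of $A$. Then H\"older's inequality, \eqref{gauss} and \eqref{approx} give, for $k\le K$,
\begin{align}
\E Q_{k,u}^2&=G_k(u)+O(e^{-Ak}),\label{b1}\\
\E(Q_{k,u}^2M_k\ZZ_k)&=G_k(u)+O(e^{-Ak}),\label{b2}\\
\int_{|u'|\le Bk^{1/10}}\E(Q_{k,u}^2Q_{k,u'}^2)\,du'&\le G_k(u)+O(e^{-Ak}),\label{b3}\\
\E_s(Q_{k,u}^2|M_k|^2)&=e^{2d_k-V_k}G_k(u+d_k)+O(e^{-Ak}).\label{b4}
\end{align}
In \eqref{b3} we used $\int\psi_k^2=1$. The implied constants do not depend on $A$. For $|u|\le Bk^{1/10}$, each main term is at least $\exp(-O(k^{1/5}))$. We now fix $A$ so that in this range each error is at most $10^{-k}$ times its main term.

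\subsection{Evaluating the moments of $w$}\label{evaluate}
The blocks are independent under every $\E_s$. Moreover $\E(M_{K+1}\ZZ_{K+1})=1$, because $M_{K+1}\ZZ_{K+1}$ is a power series in the $f(p)$ with constant term $1$. Multiply each of \eqref{b1}--\eqref{b3} over $k$ and integrate over $\UU$. Since $\prod_k(1+10^{-k})<3/2$, this proves \eqref{w1}.

By \eqref{small} and \eqref{approx}, $\E_s|M_{K+1}|^2\ll\exp(2d_{K+1}-V_{K+1})$. Combining this with \eqref{b4} and \eqref{Vsum} gives
\begin{equation}\label{theta}
\E_s(w|M|^2)\ll\mu\delta\,\sup_\UU e^{\Theta},\qquad
\Theta:=2d_{K+1}+\sum_{k\le K}\Big(2d_k-\frac{d_ku_k+d_k^2/2}{\omega_k}\Big).
\end{equation}
For $s=\sigma_0$ every $d_k$ vanishes, and we obtain \eqref{w2}.

Now let $s=1/2+iv$, so that
\[
d_k=\sum_{p\in\PP_k}p^{-1-\delta}\big(p^{-\delta}-\cos(v\log p)\big).
\]
Define the integer $j\ge0$ by $e^j\le1+|v|/\delta<e^{j+1}$. To prove \eqref{w3} we must show that
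\begin{equation}\label{goal}
e^\Theta\ll e^j/(1+j)^2\qquad\text{on }\UU.
\end{equation}
If $j>\lambda^2$, this follows from the trivial bound $\Theta\ll\lambda^{11/10}$. Suppose then that $j\le\lambda^2$, and put $m=\min(j,K)$.

For $j<k\le K+1$ we have $d_k\ll(\delta+|v|)\log y_k\ll e^{j-k}$. If $j>K$ we have $d_{K+1}\ll\lambda^{1/10}\ll m^{1/10}$. In either case the indices $k>m$ contribute $O(1+m^{1/10})$ to $\Theta$.

For $1\le k\le m$, integration by parts in \eqref{pnt} gives $d_k=1+O(e^{-k}+e^{k-j})$. Also $1/\omega_k=2+O(k^{-2})$. So the $k$th term in $\Theta$ is
\[
1-2u_k+O\big(k^{1/10}(k^{-2}+e^{k-j})\big).
\]
Summing over $k$ and using the barrier \eqref{barrier}, we find
\[
\Theta\le m-2m^{1/8}+O(1+m^{1/10})\le m-m^{1/8}+O(1).
\]
This gives \eqref{goal} if $j\le K$. It also does so if $K<j\le\lambda^2$, since then $\exp(m^{1/8})\gg\lambda^4$. Proposition \ref{weight} is proved.

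\begin{remark}
Without the weight $w$, each of the first $j$ blocks contributes about $2$ to $\Theta$, instead of $1-2u_k$. For $|v|\le1$ the resulting factor $e^{2j}$ cancels the decay of the kernel in $\II$. This is why $M$ fails as a mollifier when all heights are included.
\end{remark}

\subsection{Reducing the mean square on the left}
The second weight involves a further range of primes.

\begin{proposition}\label{top}
Fix $0<\kappa<1/2$. For all sufficiently small $\delta$ there is a polynomial $\Phi\ge0$, involving only primes $p>e^{1/\delta}$, with $\|\Phi\|\le e^{O_\kappa(1/\delta)}$, such that
\begin{gather*}
\E(\Phi\ZZ)=\E\Phi\ge\tfrac12,\qquad\E\Phi^2\ll_\kappa1,\\
\E_s\Phi\le2\quad(\re s\ge\tfrac12),\qquad\E_{1/2+iv}\Phi\le\kappa\quad(|v|\le\delta/\kappa).
\end{gather*}
\end{proposition}

\begin{proof}
Choose integers $J_1>J_0\ge10/\kappa$ with $(J_0/J_1)^{1/10}\le\kappa/2$. For $J_0\le r<J_1$, let $\mathcal Q_r$ be the set of primes with $r<J_0\delta\log p\le r+1$. Put
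\[
b_r:=\sum_{p\in\mathcal Q_r}\frac1p,\qquad
\xi_r:=\frac1{\sqrt{b_r}}\sum_{p\in\mathcal Q_r}\frac{f(p)}{\sqrt p},\qquad
\Phi:=\prod_{J_0\le r<J_1}\frac{(3-|\xi_r|^2)^2}{5}.
\]
As $\delta\to0$ we have $b_r\to\log(1+1/r)$, and the bound for $\|\Phi\|$ follows. The polynomial $\Phi$ is unchanged when all the $f(p)$ are rotated through the same angle. Hence $\E(\Phi f(n))=0$ for $n>1$, and $\E(\Phi\ZZ)=\E\Phi$.

Under $\E_s$ the $\xi_r$ are independent, and $\nu_r:=|\E_s\xi_r|^2\le b_r\le1$. The variable $\xi_r-\E_s\xi_r$ is a sum of independent centered terms that are uniformly $o(1)$. Its absolute square has mean $1+o(1)$ and its square has mean $0$. Its moments of any fixed order therefore tend to those of a standard complex Gaussian, uniformly in $s$. This gives $\E\Phi^2\ll_\kappa1$, and
\[
\E_s(3-|\xi_r|^2)^2=9-6(1+\nu_r)+(2+4\nu_r+\nu_r^2)+o(1)=5-2\nu_r+\nu_r^2+o(1).
\]
Hence $\E\Phi=1+o(1)$ and $\E_s\Phi\le\exp(-\frac15\sum_r\nu_r)+o(1)$.

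Finally, let $s=1/2+iv$ with $|v|\le\delta/\kappa$. Then $v\log p$ varies by at most $1/10$ on each $\mathcal Q_r$, so $\nu_r\ge b_r/2$. Thus $\E_s\Phi\le(J_0/J_1)^{1/10}+o(1)\le\kappa$.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{partial}}

Let $\kappa$ be a small absolute constant, to be chosen, and put $W=w\Phi$. The polynomials $W$, $W^2$, $WM$ and $W|M|^2$ have norm at most $e^{C_\kappa/\delta}$ for some $C_\kappa\ge1$. Take
\[
\delta:=\frac{4C_\kappa}{\varepsilon\log X}.
\]
Then $\mu\gg(\log\log X)^{-1/2}$, and for each of these four polynomials the error in Lemma \ref{means} satisfies $\Delta\le X^{-\varepsilon/4}=o(\mu)$.

The polynomial $\Phi$ involves no prime that occurs in $w$ or $M$, so all our expectations factor. By \eqref{w3} and Proposition \ref{top}, with the substitution $v=\delta y$,
\[
\II(W|M|^2)\ll\mu\int_{-\infty}^\infty\frac{\E_{1/2+i\delta y}\Phi}{(1+|y|)\log^2(2+|y|)}\,dy
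\ll\mu\Big(\kappa+\frac1{\log(1/\kappa)}\Big)\ll\frac{\mu}{\log(1/\kappa)} .
\]
For large $X$, Lemma \ref{means} and Propositions \ref{weight} and \ref{top} now give
\begin{gather*}
\langle W\rangle\ll\mu,\qquad\langle W^2\rangle\ll_\kappa\mu,\qquad|\langle WMF_+\rangle|\ge\mu/5,\\
\langle W|MF_+|^2\rangle\ll\mu,\qquad\langle W|MF_-|^2\rangle\ll\frac\mu{\log(1/\kappa)} .
\end{gather*}
Only the implied constant for $\langle W^2\rangle$ depends on $\kappa$. By the Cauchy--Schwarz inequality we can therefore fix $\kappa$ so that $\langle W|MF_-|\rangle\le\mu/20$.

Let $\mathcal G$ be the set of $t\in I$ with $|F_+(t)|>2|F_-(t)|$. Its complement contributes at most $\mu/10$ to $\langle W|MF_+|\rangle$. By H\"older's inequality,
\[
\frac\mu{10}\le\langle\mathbf 1_{\mathcal G}W|MF_+|\rangle
\le\langle\mathbf 1_{\mathcal G}\rangle^{1/4}\langle W^2\rangle^{1/4}\langle W|MF_+|^2\rangle^{1/2}
\ll\langle\mathbf 1_{\mathcal G}\rangle^{1/4}\mu^{3/4}.
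\]
So $\mathcal G$ has measure $\gg\mu H$. On $\mathcal G$ the integrand in Lemma \ref{detect} exceeds $\log2$. Since $\mu/\delta\to\infty$ as $X\to\infty$, the term $O(H)$ in that lemma is negligible, and
\[
N\gg\frac{\mu H}\delta\gg\frac{\varepsilon H\log X}{\sqrt{\log\log X}} .
\]
For $F=\zeta_X$ this is Proposition \ref{partial}. For $F=\RR$ we have $\log X\asymp\log T$, and it is Theorem \ref{main}. Applying the theorem to the interval $(T/2,T]$ gives \eqref{headline}. \qed

\section{Further questions}

\begin{enumerate}
\item Is $N^-(T)\ll T\log T/\sqrt{\log\log T}$? The following heuristic suggests that it is. When some short partial Euler product is much larger than the long ones, $\RR(\frac12+it)$ should be dominated by the terms near the cutoff. These rotate almost exactly like $e^{-i\vartheta(t)}$, and so should produce few zeros on the left. By the ballot theorem, this should happen at all but a proportion of about $(\log\log T)^{-1/2}$ of the heights. Such a slowly varying factor would not be visible in the computations reported in \cite{Ari24a}.

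\item How far from the critical line are the zeros found here? Lemma \ref{detect} does not locate them. We would expect $\gg T\log T/\sqrt{\log\log T}$ of them to satisfy $1/2-\beta\asymp1/\log T$.

\item Does Theorem \ref{main} hold for $H=T^a$ with some $a<1/2$? Our method would then need cancellation among the off-diagonal terms in Lemma \ref{means}.
\end{enumerate}

\end{document}
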